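\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An analytic proof of the existence of the Lorenz attractor
in the Shimizu--Morioka system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, free of computer assistance, that the
Shimizu--Morioka system possesses a Lorenz attractor for an open set of
parameters. We verify a criterion of Shilnikov. In suitable coordinates, the
existence of a homoclinic butterfly, its transversal splitting and the bound
$0<A<2$ on its separatrix value all follow from the comparison principle for
cooperative linear systems.
\end{abstract}

\section{Introduction and main results}

This paper gives an analytic proof of the existence of the Lorenz attractor
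in the Shimizu--Morioka system \cite{SM}
\begin{equation}\label{sm}
\dot x=y,\qquad \dot y=(1-z)x-\lambda y,\qquad \dot z=-\alpha z+x^2,
\end{equation}
where $\alpha,\lambda>0$. The attractor was found numerically by
A.~Shilnikov \cite{ASh}; see \cite{KKSS} for a recent study of the parameter
region it occupies. It is of special interest because (\ref{sm}) is a normal
form for several bifurcations of codimension three \cite{SST}.

A criterion of L.~Shilnikov reduces the problem to the study of one
homoclinic loop and of a number $A$ attached to it, the separatrix value.
Tigan and Turaev \cite{TT} proved analytically that a suitable loop exists.
Ovsyannikov and Turaev \cite{OT} verified the criterion for an extension of
(\ref{sm}) with a large cubic term, where the loop is nearly explicit, and
posed the case of (\ref{sm}) itself as a problem. Capi\'nski, Turaev and
Zgliczy\'nski \cite{CTZ} solved it with a computer. They enclosed the local
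invariant manifolds, located the homoclinic parameter to within $10^{-13}$ by
interval integration, and obtained $A\approx0.626$ by a second validated
integration together with estimates of the tails. To our knowledge, this has
been the only proof.

We use the same criterion, and replace the whole verification by a few
explicit differential inequalities. No result of \cite{CTZ} or \cite{TT} is
assumed.

\subsection{Lorenz attractor}

As in \cite{OT,CTZ}, we mean the attractor of the
Afraimovich--Bykov--Shilnikov model \cite{ABS}. The flow in this model has a
saddle $O$ with two unstable separatrices $\Gamma_\pm$, and a cross-section,
with coordinates $(s_1,s_2)$, which meets $W^s(O)$ along the line $s_1=0$.
The Poincar\'e map $(T_1,T_2)$ is defined off this line and takes a
neighbourhood of it into itself. Its one-sided limits at $s_1=0$ are the
first points where $\Gamma_\pm$ cross the section. In the supremum norm,
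\begin{gather*}
\|(\partial_1T_1)^{-1}\|<1,\qquad \|\partial_2T_2\|<1,\\
\|\partial_1T_2\,(\partial_1T_1)^{-1}\|\,\|\partial_2T_1\|<
\bigl(1-\|(\partial_1T_1)^{-1}\|\bigr)\bigl(1-\|\partial_2T_2\|\bigr).
\end{gather*}
By \cite{ABS}, the flow then has a two-dimensional transitive invariant set
which contains $O$ and $\Gamma_\pm$ and in which saddle periodic orbits are
dense. This set is the Lorenz attractor.

\subsection{Shilnikov criterion}\label{sec:crit}

Consider a smooth two-parameter family of vector fields in $\mathbb R^3$,
symmetric under an involution $\mathcal R$. Let $O=\mathcal RO$ be a saddle
with eigenvalues $\lambda_1>0>\lambda_2>\lambda_3$, and let the first two
eigenvectors satisfy $\mathcal Re_1=-e_1$, $\mathcal Re_2=e_2$. The
\emph{saddle value} is $\sigma=\lambda_1+\lambda_2$. If $\Gamma_+$ returns to
$O$ tangent to $e_2$, then so does $\Gamma_-=\mathcal R\Gamma_+$, and the two
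loops form a \emph{homoclinic butterfly}. For nearby parameters, the
\emph{splitting parameter} $\mu$ is the signed distance from $\Gamma_+$ to
$W^s_{\rm loc}(O)$ on a cross-section of the loop.

Suppose that there is a butterfly and that $\sigma=0$. Let $B(t)$ be the
Jacobian matrix of the vector field along $\Gamma_+$. Area elements evolve
along the loop according to
\begin{equation}\label{area}
\dot\eta=\bigl(\operatorname{tr}B(t)\,I-B(t)^\top\bigr)\eta .
\end{equation}
As $t\to\pm\infty$, the matrix in (\ref{area}) converges exponentially to a
matrix with two negative eigenvalues and a null vector $\eta_*$. There is a
unique solution with $\eta(-\infty)=\eta_*$, and the \emph{separatrix value}
$A$ is defined by $\eta(+\infty)=A\eta_*$; see \cite{TT} and
\cite[Section 3.2]{OT}.

\begin{theorem}[\cite{Sh}; {\cite[Theorem 2]{OT}}]\label{th:crit}
Suppose that at some point of the parameter plane there is a homoclinic
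butterfly with $\sigma=0$ and $0<|A|<2$, and that $(\mu,\sigma)$ are local
coordinates near this point. Then the point lies in the closure of an open
set of parameters for which the system has a Lorenz attractor.
\end{theorem}

Under additional conditions on the eigenvalues, this was proved earlier by
Robinson \cite{Rob}. Apart from textbook facts on differential equations, it
is the only result we quote in proving the main theorem.

\begin{theorem}\label{th:main}
For all $(\alpha,\lambda)$ in some non-empty open set, system (\ref{sm}) has
a Lorenz attractor.
\end{theorem}

\subsection{Main results on the homoclinic loop}

System (\ref{sm}) is symmetric under $\mathcal R(x,y,z)=(-x,-y,z)$. The
saddle value at the origin $O$ vanishes on the curve
$\lambda=\alpha^{-1}-\alpha$, $0<\alpha<1$. On this curve we set
\[
k=1+\alpha^{-2},\qquad b=k-1,\qquad a=k-2,
\]
substitute $x=\alpha^{1/2}X$, $y=\alpha^{3/2}Y$, $z=Z$, and take $\alpha t$
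as the new time. This does not affect $A$, and gives
\begin{equation}\label{sys}
\dot X=Y,\qquad \dot Y=b(1-Z)X-aY,\qquad \dot Z=-Z+X^2 .
\end{equation}
The eigenvalues at $O$ are $1,-1,-b$, with $e_1=(1,1,0)$ and $e_2=(0,0,1)$.

\begin{theorem}\label{th:hom}
There is $k_0\in(\frac{10}3,6)$ such that (\ref{sys}) has a homoclinic
butterfly at $k=k_0$, and $\mu'(k_0)\ne0$.
\end{theorem}

\begin{theorem}\label{th:A}
The butterfly constructed in the proof of Theorem \ref{th:hom} satisfies
\[
0<A\le\frac{5(k_0+1)}{2(k_0-1)^2}<\frac{195}{98}<2 .
\]
\end{theorem}

These are proved in Sections \ref{sec:hom} and \ref{sec:A}. They imply
Theorem \ref{th:main}. Indeed, $\partial\sigma/\partial\alpha=-1$, and $\mu$
has non-zero derivative along the curve $\sigma=0$. Hence $(\mu,\sigma)$ are
local coordinates, and Theorem \ref{th:crit} applies.

\begin{remark}
The results on discrete Lorenz attractors in \cite[Section 1.4]{CTZ} rely on
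the computer only through Theorem \ref{th:main}, so they too become
independent of it. We do not recover the sharp enclosures of \cite{CTZ},
which the criterion does not require.
\end{remark}

\begin{remark}
The general tools used below are classical. Shooting arguments for loops in
Lorenz-type systems appear in \cite{Bel,HT,TT,Leo}. Our coordinates are
analogous to the homology variables of the Lane--Emden equation \cite{Ch}.
For the comparison principle see \cite{Smith}, and for the use of area
equations in stability problems see \cite{Mul}. Our contribution is the
choice of variables and of the comparison functions (\ref{phi}) and
(\ref{super}).
\end{remark}

\section{Some notations and a comparison lemma}

Inequalities between vectors are understood componentwise. A matrix is
\emph{cooperative} if its off-diagonal entries are non-negative.

\begin{lemma}\label{lem:comp}
Let $\dot\xi\ge C(t)\xi$ on an interval $J$, where $C(t)$ is continuous and
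cooperative.
\begin{enumerate}
\item[(a)] If $\xi(t_0)\ge0$, then $\xi(t)\ge0$ for all $t\ge t_0$ in $J$.
\item[(b)] Let $J=(-\infty,T)$, and let $C(t)$ converge exponentially, as
$t\to-\infty$, to a matrix with distinct non-positive eigenvalues. If
$\xi(-\infty)$ exists and is non-negative, then $\xi\ge0$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition matrix $\Phi(t,\tau)$, $t\ge\tau$, has non-negative entries.
Indeed, adding a large multiple of $I$ makes $C$ non-negative on $[\tau,t]$
and only multiplies $\Phi$ by a positive number. Variation of constants gives
$\xi(t)\ge\Phi(t,\tau)\xi(\tau)$, which proves (a). In case (b), Gronwall's
inequality shows that $\Phi(t,\tau)$ is bounded as $\tau\to-\infty$. Hence
$\xi(t)\ge\Phi(t,\tau)(\xi(\tau)-\xi(-\infty))\to0$.
\end{proof}

\section{Establishing the homoclinic loop}\label{sec:hom}

Throughout, $k\in[\frac{10}3,6]$. We introduce coordinates $(u,h,w)$ by
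\begin{equation}\label{coord}
Y=(1-ku)X,\qquad bZ=kuv(k+h),\qquad X^2=wZ,\qquad\text{where } v=1-u .
\end{equation}
This is a diffeomorphism between the domains $\{0<u<1,\ h>-k,\ w>0\}$ and
$\{-bX<Y<X,\ Z>0\}$. The ratio $p=Y/X=1-ku$ satisfies
\[
\dot p=b(1-Z)-ap-p^2=(1-p)(p+b)-bZ=k^2uv-bZ .
\]
Also $\dot Z/Z=w-1$. Taking logarithmic derivatives in the last two formulas
of (\ref{coord}), we find that (\ref{sys}) becomes
\begin{equation}\label{new}
\dot u=huv,\qquad
\dot h=(k+h)\bigl(w-1-h(v-u)\bigr),\qquad
\dot w=w(3-2ku-w).
\end{equation}
This polynomial system has the hyperbolic equilibria
\begin{align*}
E_-&=(0,2,3),&&\text{with eigenvalues } 2,\ -k-2,\ -3,\\
E_+&=(1,1,0),&&\text{with eigenvalues } -1,\ k+1,\ 3-2k.
\end{align*}
Both correspond to $O$ under (\ref{coord}).

Let $\gamma_k(t)$ be the unstable separatrix of $E_-$ which enters $u>0$. It
corresponds to $\Gamma_+$. We consider it on the maximal interval
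$J_k=(-\infty,T_k)$ on which it is defined and $h>0$. The planes $u=0$,
$u=1$ and $w=0$ are invariant. So on $J_k$ we have $0<u<1$ and $w>0$, and
$u$ is strictly increasing.

Whenever we use Lemma \ref{lem:comp}(b), the entries of $C$ will be functions
of the point $\gamma_k(t)$ that are smooth near $E_-$, so they converge
exponentially. The limit matrix will be triangular, with diagonal entries
$\{-3\}$, $\{-3,-k-2\}$ or $\{-b,0,-k\}$. Thus the assumption on the limit is
always met.

\subsection{Two barriers}

We compare $h$ with the two functions
\begin{equation}\label{phi}
\phi_+(u)=2,\qquad \phi_-(u)=2-u .
\end{equation}
Let $K_+$ be the set of $k\in[\frac{10}3,6]$ for which $h>2$ at some time in
$J_k$. Let $K_-$ be the set of those $k$ for which $h<2-u$ at some time in
$J_k$.

\begin{lemma}\label{lem:bar}
The sets $K_+$ and $K_-$ are disjoint. Moreover, $\frac{10}3\in K_+$ and
$6\in K_-$.
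\end{lemma}

\begin{proof}
For $\phi=\phi_\pm$ put
\[
\psi(u)=1+\phi\,(v-u)+\frac{\phi\phi'uv}{k+\phi},\qquad
\delta=h-\phi(u),\qquad \varepsilon=w-\psi(u).
\]
Then $\delta,\varepsilon\to0$ as $t\to-\infty$, and (\ref{new}) gives
\begin{equation}\label{de}
\begin{aligned}
\dot\delta&=-\Bigl[(k+h)(v-u)+\frac{k\phi'uv}{k+\phi}\Bigr]\delta
+(k+h)\,\varepsilon,\\
\dot\varepsilon&=-\psi'uv\,\delta+(3-2ku-w-\psi)\,\varepsilon+s(u),
\end{aligned}
\end{equation}
where $s=\psi(3-2ku-\psi)-\phi\psi'uv$.

For $\phi_+$ we have $\psi=3-4u$ and
\[
s=2u\bigl[10-3k+4(k-3)u\bigr].
\]
For $\phi_-=1+v$ we have
\[
\psi=\frac{vN(v)}{k+1+v},\qquad N(v)=k+(2k+3)v+3v^2 .
\]
Put $L(v)=vN'(v)/N(v)$. Since $N$ is a quadratic with positive coefficients,
$L$ is increasing and $0<L<2$ for $v>0$. From
\[
3-\psi=u\Bigl(3+2v+\frac{v(1+v)}{k+1+v}\Bigr),\qquad
-\frac{v\psi'(u)}{\psi}=1+L-\frac{v}{k+1+v}
\]
we obtain
\[
-s=u\psi\bigl[2k-4-3v-(1+v)L(v)\bigr].
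\]

In both cases $\psi'<0$, so the matrix of (\ref{de}) is cooperative. In both
cases $\pm s$ is a positive multiple of a bracket which is strictly
increasing in $u$. (The sign is that of the index of $\phi_\pm$.) We claim:
\begin{equation}\label{noreturn}
\text{if }\pm\delta(t_1)>0,\text{ then }\pm\delta(t)\ge0
\text{ for all }t\ge t_1\text{ in }J_k .
\end{equation}

If $\pm s>0$ on all of $(0,1)$, then Lemma \ref{lem:comp}(b) gives
$\pm\delta\ge0$ on all of $J_k$. Otherwise there is $u_*\in(0,1]$ such that
$\pm s\le0$ for $u\le u_*$ and $\pm s>0$ for $u>u_*$. By Lemma
\ref{lem:comp}(b), $\pm\delta\le0$ as long as $u\le u_*$. So $\delta$ has a
last zero $t_0$ before $t_1$, and $u(t_0)\ge u_*$. At this zero
$\pm\dot\delta\ge0$, whence $\pm\varepsilon(t_0)\ge0$ by (\ref{de}). Now
Lemma \ref{lem:comp}(a) gives $\pm\delta\ge0$ for $t\ge t_0$. This proves
(\ref{noreturn}).

By (\ref{noreturn}), once $h>2$ we have $h\ge2$ from then on, and once
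$h<2-u$ we have $h\le2-u$ from then on. So $K_+\cap K_-=\emptyset$.

Finally, the bracket for $\phi_+$ is positive on $(0,1)$ when
$k=\frac{10}3$, and the bracket for $\phi_-$ is positive on $(0,1)$ when
$k=6$. In these cases $\pm\delta\ge0$ on $J_k$, as noted above. We cannot
have $\delta\equiv0$, since (\ref{de}) would then force
$\varepsilon\equiv0$ and $s\equiv0$. So $\pm\delta>0$ at some time.
\end{proof}

\subsection{Existence of the loop}

The sets $K_\pm$ are open in $[\frac{10}3,6]$, because $\gamma_k$ depends
continuously on $k$. By Lemma \ref{lem:bar} and connectedness, some
$k_0\in(\frac{10}3,6)$ belongs to neither of them. From now on $k=k_0$,
except when we differentiate with respect to $k$. Along $\gamma_k$ we have
\begin{equation}\label{hb}
2-u\le h\le2 .
\end{equation}

We also have
\begin{equation}\label{wb}
0<w\le \bar w:=v(3-u).
\end{equation}
Indeed, $\Delta=\bar w-w$ tends to $0$ as $t\to-\infty$, and satisfies
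\[
\dot\Delta-(3-2ku-w-\bar w)\Delta
=uv\bigl[(3-u)(2k-4+u)-h(4-2u)\bigr].
\]
As $k\ge\frac{10}3$ and $h\le2$, the bracket is at least
$u(\frac{13}3-u)>0$. So Lemma \ref{lem:comp}(b) gives $\Delta\ge0$.

By (\ref{hb}) and (\ref{wb}), the orbit is bounded and $h>1$, so
$J_k=\mathbb R$. Since $\dot v\le-uv$, both $v$ and $w$ tend to zero
exponentially as $t\to+\infty$. Then $\dot h=(k+h)(h-1+o(1))$, and the bound
$1<h\le2$ forces $h\to1$. Thus $\gamma_k(t)\to E_+$, and $\Gamma_+$ is a
homoclinic loop. Moreover,
\[
\frac{d}{dt}\ln\frac XZ=2-ku-w\to2-k<0 .
\]
Hence $X/Z$ and $Y/Z$ tend to zero, and the loop enters $O$ tangent to $e_2$.
By symmetry, we have a homoclinic butterfly.

\subsection{Splitting of the loop}

To prove that $\mu'(k_0)\ne0$ we use variables in which the system is
monotone in $k$. Put $j=ku$ and $g=hv>0$, and write
\[
S=k-j+g>0,\qquad e=w+2j-3,\qquad f=1+g-w .
\]
Then (\ref{new}) reads
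\begin{equation}\label{jgw}
\dot j=jg,\qquad \dot g=jg-Sf,\qquad \dot w=-we ,
\end{equation}
and $k$ enters only through $S$. Both $e$ and $f$ vanish at $E_-$, and
\[
\dot e=-we+2jg,\qquad \dot f=we-Sf+jg .
\]
So $e,f\ge0$ along the loop, by Lemma \ref{lem:comp}(b).

Write $\gamma_k$ as a graph $g=G(j,k)$, $w=W(j,k)$. For any $j_1<k_0$, these
functions are smooth for $0\le j\le j_1$ and $k$ near $k_0$, with $G(0,k)=2$
and $W(0,k)=3$. They solve
\[
j\,\partial_jG=j-Sf/g,\qquad j\,\partial_jW=-we/g .
\]
Differentiate with respect to $k$, and use $d/dt=jg\,\partial_j$. Along the
loop, $\xi=(\partial_kG,\partial_kW)$ satisfies $\xi(-\infty)=0$ and
\[
\dot\xi_1=(Sf/g-S-f)\,\xi_1+S\,\xi_2-f,\qquad
\dot\xi_2=(we/g)\,\xi_1-(w+e)\,\xi_2 .
\]
Lemma \ref{lem:comp}(b), applied to $-\xi$, gives
\begin{equation}\label{xi}
\xi_1\le0\quad\text{for all }t .
\end{equation}

Suppose that $\mu'(k_0)=0$. The coordinate change (\ref{coord}) identifies
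the part of $W^s_{\rm loc}(E_+)$ where $u<1$, $w>0$ with an open piece of
$W^s_{\rm loc}(O)$. So on a cross-section near $E_+$, the separatrix
$\gamma_k$ agrees, up to $o(k-k_0)$, with a smooth family of solutions lying
in $W^s_{\rm loc}(E_+)$. Count time from this cross-section. Since $E_+$ is
hyperbolic and independent of $k$, the derivatives $(u_k,h_k,w_k)$ with
respect to $k$, taken at fixed $t$ and at $k=k_0$, tend to zero as
$t\to+\infty$. Therefore
\[
g_k=vh_k-hu_k\to0,\qquad j_k=u+ku_k\to1,\qquad
\frac{\dot g}{\dot j}=\frac{\dot h}{khu}-\frac hk\to-\frac1k .
\]
It follows that $\xi_1=g_k-(\dot g/\dot j)\,j_k\to1/k>0$, which contradicts
(\ref{xi}). Theorem \ref{th:hom} is proved. \qed

\section{Estimate of the separatrix value}\label{sec:A}

For system (\ref{sys}) we have $\operatorname{tr}B=-b$, and (\ref{area}) is
\[
\dot\eta_1=-b\eta_1-b(1-Z)\eta_2-2X\eta_3,\qquad
\dot\eta_2=-\eta_1-\eta_2,\qquad
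\dot\eta_3=bX\eta_2-a\eta_3 .
\]
We take the solution with $\eta(-\infty)=(1,-1,0)$, so that
$\eta(+\infty)=(A,-A,0)$. Recall that $p=Y/X=1-ku$ tends to $1$ as
$t\to-\infty$ and to $-b$ as $t\to+\infty$. In the variables
\[
m=-\eta_3/X,\qquad q=-\eta_2,\qquad r=\eta_1+p\,\eta_2
\]
the equation is cooperative:
\begin{equation}\label{coop}
\dot m=(1-kv)m+bq,\qquad \dot q=-kuq+r,\qquad \dot r=-kvr+2X^2m .
\end{equation}
Its values at $-\infty$ are
\begin{equation}\label{minus}
(m,q,r)(-\infty)=(1,1,0).
\end{equation}
This is clear for $q$ and $r$. For $m=-e^{at}\eta_3/(e^{at}X)$,
l'H\^opital's rule gives the limit of $bq/(a+p)$, which is $1$.

The separatrix value can be read off at $+\infty$ in two ways:
\begin{equation}\label{plus}
\lim_{t\to+\infty}r=kA,\qquad \lim_{t\to+\infty}Zm=bkA .
\end{equation}
The first is immediate. For the second, note that the scalar product of
$\eta$ with $(\dot X,\dot Y,\dot Z)$ is a constant multiple of $e^{-bt}$. It
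is bounded as $t\to-\infty$, so it vanishes identically. After division by
$X$, this identity reads
\[
(1-w)Zm=\bigl(b(1-Z)-ap\bigr)q-p\,\eta_1 .
\]
As $t\to+\infty$, we have $w\to0$, and the right-hand side tends to
$(b+ab+b)A=bkA$.

\subsection{The lower bound}

By (\ref{minus}) and Lemma \ref{lem:comp}(b), we have $m,q,r\ge0$. The
function $v$ is integrable at $+\infty$. By (\ref{coop}), the function
\[
r(t)\exp\Bigl(-k\int_t^{+\infty}v\Bigr)
\]
is non-negative and non-decreasing. It is strictly increasing near $-\infty$,
where $m>0$. So its limit $kA$ at $+\infty$ is positive.

\subsection{The upper bound}

Put $c=(3k+5)/2$ and
\begin{equation}\label{super}
\bar m=1+\frac{5u}{2v},\qquad \bar q=1+\frac{cu}{b},\qquad
\bar r=\dot{\bar q}+ku\bar q .
\end{equation}

\begin{lemma}\label{lem:super}
Along the loop, $(\bar m,\bar q,\bar r)$ satisfies (\ref{coop}) with each
equality replaced by $\ge$.
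\end{lemma}

\begin{proof}
The second equation holds by the definition of $\bar r$. For the first, the
choice of $c$ and (\ref{hb}) give
\[
\dot{\bar m}-(1-kv)\bar m-b\bar q=\frac{5u}{2v}\,(h-2+u)\ge0 .
\]

For the third, we use $k\dot u=bZ-k^2uv=bZh/(k+h)$. It gives
\[
\dot{\bar r}+kv\bar r=\ddot{\bar q}+k\dot{\bar q}+bZ\bar q,\qquad
\ddot u+k\dot u=\frac bk\,\dot Z+2ku\dot u .
\]
Since $\dot Z=(w-1)Z$ and $X^2=wZ$, we get
$\dot{\bar r}+kv\bar r-2X^2\bar m=ZR$, where
\[
R=\Bigl[b+\frac ck(w-1)\Bigr]+u\Bigl[c+\frac{2ch}{k+h}\Bigr]
-2w-\frac{5uw}{v}.
\]
We must show that $R\ge0$.

Fix $u,h,w$, with $1\le h\le2$ and $w\le3$. The derivatives of the two
brackets with respect to $k$ are
\[
1-\frac{5(w-1)}{2k^2}\qquad\text{and}\qquad
\frac32+\frac{h(3h-5)}{(k+h)^2},
\]
and both are positive for $k\ge\frac{10}3$. So $R$ is at least its value at
$k=\frac{10}3$:
\[
R\ge\frac1{12}+\frac{15u}2\Bigl(1+\frac{6h}{10+3h}\Bigr)
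-\frac wv\cdot\frac{21u-1}4 .
\]
This is positive when $u\le\frac1{21}$. When $u>\frac1{21}$, we use
$w/v\le3-u$ from (\ref{wb}), together with the consequence of (\ref{hb})
\[
1+\frac{6h}{10+3h}=\frac74-\frac{15(2-h)}{4(10+3h)}\ge\frac74-\frac{3u}{10}.
\]
We obtain
\begin{align*}
R&\ge\frac1{12}+\frac{105}8u-\frac94u^2-\frac{(3-u)(21u-1)}4\\
&=\frac56-\frac{23}8u+3u^2\ \ge\ \frac56-3u(1-u)\ \ge\ \frac1{12}.\qedhere
\end{align*}
\end{proof}

The vectors $(\bar m,\bar q,\bar r)$ and $(m,q,r)$ both tend to $(1,1,0)$ as
$t\to-\infty$. By Lemma \ref{lem:super}, we may apply Lemma
\ref{lem:comp}(b) to their difference, and so $m\le\bar m$. By (\ref{plus})
and (\ref{coord}),
\[
bkA\le\lim_{t\to+\infty}Z\bar m
=\lim_{t\to+\infty}\frac{ku(k+h)}{b}\Bigl(v+\frac{5u}2\Bigr)
=\frac{5k(k+1)}{2b}.
\]
Thus $A\le5(k+1)/\bigl(2(k-1)^2\bigr)$. This expression is strictly
decreasing in $k$, and it equals $\frac{195}{98}$ at $k=\frac{10}3$. Since
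$k_0>\frac{10}3$, this proves Theorem \ref{th:A}, and with it Theorem
\ref{th:main}. \qed

\end{document}
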